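\documentclass[a4paper,oneside,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\GG}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Div}{div}

\title[Convection-diffusion equation with an irrational interface]{Stationary convection-diffusion equation with an irrational interface between two periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Convection-diffusion equation, interface, effective drift, quasi-periodic boundary layer, Fredholm alternative, homogenization.}

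\begin{document}

\begin{abstract}
We consider a linear stationary convection-diffusion equation in $\R^d$, $d\ge2$, whose smooth coefficients pass from one periodic regime to another across a flat layer that is not aligned with the lattice. The difficult case is the one in which both effective convections carry mass towards the layer. We prove that for almost every such orientation there is an effective drift along the layer. It does not depend on the position of the layer, and it governs the homogenized problem. If this drift is not zero, the adjoint operator has a smooth positive quasi-periodic ground state, and a bounded solution exists precisely when the right-hand side is orthogonal to it. No smallness, centering, reversibility or analyticity is assumed.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with two periodic media that fill complementary half-spaces of $\R^d$ and are joined through a layer with unit normal $n$. The equation is
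\begin{equation}\label{eq:main}
-\Div\big(a(x,n\cdot x+s)\nabla v\big)+b(x,n\cdot x+s)\cdot\nabla v=f(x,n\cdot x+s),\qquad x\in\R^d .
\end{equation}
The functions $a(y,z)$, $b(y,z)$, $f(y,z)$ are smooth and $\Z^d$-periodic in $y$. The coefficients do not depend on $z$ for $z\ge1$ and for $z\le-1$, and $f$ decays as $|z|\to\infty$. The offset $s$ fixes the position of the layer. We ask whether \eqref{eq:main} has a bounded solution, whether it is unique, and what effective convection the layer produces.

For a cylinder with a bounded cross-section, Pettersson and Piatnitski \cite{PePi} showed that solvability is decided by the effective drifts $\bar b^\pm$ of the two media. If $n$ is proportional to an integer vector, the cell problem for \eqref{eq:main} is posed in such a cylinder. For all other $n$ the coefficients are only quasi-periodic along the layer. The cell operator is then degenerate, and neither the Krein--Rutman theorem nor the Fredholm theory applies.

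Our results are as follows.

If $\bar b^+\cdot n<0$ and $\bar b^-\cdot n>0$, the bounded solutions form a two-parameter family. If $\bar b^+\cdot n$ and $\bar b^-\cdot n$ are nonzero and have the same sign, they form a one-parameter family. These cases are elementary.

The main case is $\bar b^+\cdot n>0>\bar b^-\cdot n$, in which the diffusion associated with \eqref{eq:main} is confined near the layer. We prove that, in every dimension and for almost every such $n$, this diffusion has a deterministic asymptotic velocity $-\bar b^0(n)$, the same for all offsets and all starting points. This gives the homogenized law of motion on the interface. If $\bar b^0(n)\ne0$, the adjoint problem has a smooth positive solution $p(y,z)$ that decays exponentially in $z$. In this case \eqref{eq:main} has a bounded solution if and only if
\begin{equation}\label{eq:ort}
\int_{\mathbb T^d\times\R}f\,p\,dy\,dz=0 .
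\end{equation}
The solution is unique up to an additive constant, is quasi-periodic along the layer, and stabilizes to constants away from it. When $\bar b^+$ and $\bar b^-$ are linearly independent, $\bar b^0(n)\neq0$ on a set of positive measure, whatever the coefficients in the layer.

We do not prove the existence of $p$, or the alternative \eqref{eq:ort}, when $\bar b^0(n)=0$. Also, the exceptional set of normals depends on the coefficients, and we have no arithmetic description of it. Example~\ref{ex} shows that some normals must be excluded.

Convection-diffusion operators in semi-infinite, long and infinite cylinders were studied in \cite{PaPi}, \cite{AP} and \cite{PePi}. In \cite{HM} a diffusion with an interface between two periodic media is homogenized, and in \cite{YZ} its invariant density is constructed by analytic methods. In both works the interface is a coordinate hyperplane and $\bar b^\pm=0$. Boundary layers in irrational half-spaces are treated in \cite{GM} for operators in divergence form and in \cite{GS} for operators with a centered drift.

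For a general quasi-periodic drift the existence of an invariant density is itself a problem. Operators close to those with constant coefficients are handled by the KAM method in \cite{Ko}. The non-perturbative results of \cite{Si}, \cite{CD} and \cite{DG} concern walks on a line or a strip, and rely on explicit formulae or transfer matrices. Even for walks on a line, the invariant measure need not be unique \cite{Cz}. A layer in $\R^d$ with $d\geq3$ has no one-dimensional structure. We know of no earlier result that gives an effective drift or a Fredholm alternative for it.

The proof rests on a comparison of two scales. Up to time $T$, the law of the diffusion hardly feels a change of $s$ much smaller than $T^{-1/2}$. A path with nonzero velocity, however, visits about $T$ different cells. For most $n$, the offsets of the layer relative to these cells average out any oscillation of a frequency $N$ slightly below $T$. Since $N\gg T^{1/2}$, this gives smoothing in the degenerate direction. Averaging over $n$ is a form of the transversality method \cite{PS}, which was developed for parameter-dependent weights and contracting maps in \cite{BSSS}; here there is no contraction. Record times and directional zero--one laws come from the theory of random environments \cite{SZ}, \cite{OAI}, where the proofs use independence. Our uniqueness proof uses the entropy method of \cite{BDKY}.

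Section~\ref{s1} contains the assumptions. Section~\ref{s2} treats the elementary cases. The main results, Theorems~\ref{th:drift} and~\ref{th:fred}, are stated and proved in Section~\ref{s3}, and they are applied to homogenization in Section~\ref{s4}. Section~\ref{s5} collects the auxiliary facts used throughout.

\section{Problem statement}\label{s1}

Let $d\geq2$, and let $\GG=\mathbb T^d\times\R$ be the cylinder with points $\zeta=(y,z)$. We assume the following.
\begin{itemize}
\item[\bf(H1)] The coefficients $a,b$ belong to $C^\infty(\GG)$, and $a=a^\pm(y)$, $b=b^\pm(y)$ for $\pm z\ge1$.
\item[\bf(H2)] The matrix $a$ is symmetric and uniformly positive definite.
\item[\bf(H3)] The function $f\in C^\infty(\GG)$ has bounded derivatives of all orders, and $|f|\le Ce^{-\kappa_0|z|}$ for some $\kappa_0>0$.
\end{itemize}

Fix a unit vector $n$. The \emph{traces} of a function $u$ on $\GG$ are $u_s(x)=u(x,n\cdot x+s)$. They satisfy
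\[
u_s(x+m)=u_{s+n\cdot m}(x),\qquad m\in\Z^d .
\]
Differentiating or convolving $u$ in $z$ amounts to differentiating or convolving its traces in $s$. Equation \eqref{eq:main} reads $A_sv=f_s$, where $A_s=-\Div(a_s\nabla)+b_s\cdot\nabla$. We have $A_su_s=(Au)_s$ with the degenerate operator
\[
Au=-D\cdot(aDu)+b\cdot Du,\qquad D=\nabla_y+n\,\partial_z .
\]
We call $n$ \emph{irrational} if it is not proportional to an integer vector. In that case $n\cdot\Z^d$ is dense in $\R$, and every leaf $\{(x,n\cdot x+s):x\in\R^d\}$ is dense in $\GG$.

Let $A^\pm$ be the two periodic operators, and let $p^\pm$ be the positive periodic solutions of $(A^\pm)^*p^\pm=0$ with mean one. The effective drifts are
\[
\bar b^\pm=\int_{\mathbb T^d}(a^\pm\nabla p^\pm+b^\pm p^\pm)\,dy .
\]
With the correctors of Theorem~\ref{th:per}, put $\ell^\pm=z+\chi^\pm_n(y)$. For $\pm z\ge1$ and small $\kappa\in\R$,
\begin{equation}\label{eq:ell}
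A\ell^\pm=\bar b^\pm\cdot n,\qquad Ae^{\kappa\ell^\pm}=\big(\kappa\,\bar b^\pm\cdot n+O(\kappa^2)\big)e^{\kappa\ell^\pm}.
\end{equation}

Let $X_t$ be the diffusion with generator $-A_s$. Its increments over unit time have uniformly Gaussian tails. Put $Z_t=n\cdot X_t+s$. Then $\zeta_t=(X_t\bmod\Z^d,Z_t)$ is a Feller process on $\GG$. We denote its semigroup by $P_t$ and put
\[
R_\lambda=\lambda\int_0^\infty e^{-\lambda t}P_t\,dt=\lambda(\lambda+A)^{-1}.
\]
The drift of $X_t$ is $-\beta(\zeta_t)$, where $\beta_i=b_i-\sum_jD_ja_{ij}$. With this sign convention, the velocities in the two periodic media are $-\bar b^\pm$. Throughout, $\|\cdot\|$ is the supremum norm.

If $\bar b^\pm\ne0$, then almost every $n$ satisfies $\bar b^\pm\cdot n\neq0$ and falls under one of two cases:
\begin{enumerate}
\item $\bar b^+\cdot n<0$ or $\bar b^-\cdot n>0$ (the corresponding side is called \emph{outgoing});
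\item $\bar b^+\cdot n>0>\bar b^-\cdot n$ (the set of these unit vectors is denoted by $\cT$).
\end{enumerate}

\section{The case $\bar b^+\cdot n<0$ or $\bar b^-\cdot n>0$}\label{s2}

\begin{theorem}
Let {\bf(H1)--(H3)} hold, let $\bar b^\pm\cdot n\ne0$, and let at least one side be outgoing. For every $s$, each bounded solution of \eqref{eq:main} tends to a constant as $|n\cdot x|\to\infty$ on each outgoing side. For any choice of these constants there is exactly one bounded solution.
\end{theorem}

\begin{proof}
Let $\sigma$ be the hitting time of $\{|z|\le1\}$. Apply It\^o's formula to $\ell^\pm$ and $e^{\mp\kappa\ell^\pm}$, with $\kappa>0$ small. By \eqref{eq:ell}, on an outgoing side both $\PP(\sigma<\infty)$ and $\E\int_0^\sigma|f(\zeta_t)|\,dt$ are at most $Ce^{-\kappa|Z_0|}$. On a side that is not outgoing, $\sigma<\infty$ a.s. and this expectation is bounded. By ellipticity, each visit to the layer is followed within unit time by a final escape, with probability at least $c>0$. Hence $Z_t$ tends to infinity on an outgoing side, and $\E\int_0^\infty f(\zeta_t)\,dt$ is a bounded solution that tends to zero on the outgoing sides.

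Now let $v$ be a bounded solution of $A_sv=0$, and let the side $z>1$ be outgoing. The diffusion $X^+$ generated by $-A^+$ eventually stays in this side, so $v(X_t^+)$ converges a.s. The expectation of the limit is a bounded solution of the periodic equation in $\R^d$, and hence a constant $K^+$. The processes $X$ and $X^+$ have the same law up to time $\sigma$, so $|v-K^+|\le2\|v\|\,\PP(\sigma<\infty)$ on this side. The side $z<-1$ is treated similarly. Martingale convergence gives $v=\sum K^\pm\,\PP(Z_t\to\pm\infty)$, the sum being over the outgoing sides. Conversely, this formula defines a solution with the limits $K^\pm$.
\end{proof}

\section{The case $\bar b^+\cdot n>0>\bar b^-\cdot n$}\label{s3}

The first theorem gives the effective drift of the layer and the ground state of the adjoint operator.

\begin{theorem}\label{th:drift}
Let {\bf(H1)} and {\bf(H2)} hold. There are a set $\cN\subset\cT$ of full surface measure and a continuous map $\bar b^0:\cN\to\R^d$, with $\bar b^0(n)\cdot n=0$, such that the following holds for every $n\in\cN$.

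\noindent(i) For every offset and every starting point, $X_t/t\to-\bar b^0(n)$ almost surely.

\noindent(ii) If $\bar b^0(n)\ne0$, then $P_t$ has exactly one invariant probability measure. It has a density $p\in C^\infty(\GG)$, and
\[
A^*p=0,\qquad 0<p\le Ce^{-c|z|},\qquad \bar b^0(n)=\int_\GG(aDp+bp)\,d\zeta .
\]
\end{theorem}

The second theorem is the Fredholm alternative.

\begin{theorem}\label{th:fred}
Let {\bf(H1)--(H3)} hold, let $n\in\cN$ with $\bar b^0(n)\ne0$, and let $s\in\R$. Then \eqref{eq:main} has a bounded solution if and only if \eqref{eq:ort} holds. This solution is unique up to an additive constant. It is the trace of a function $u\in C^\infty(\GG)$ that converges to constants $K^\pm$, uniformly in $y$, as $z\to\pm\infty$.
\end{theorem}

The proofs are given in Sections~\ref{ss:drift} and~\ref{ss:fred}.

\begin{example}\label{ex}
Let $d=2$, $n=e_2$, $a=I$ and $b=\big(g(z)\cos2\pi(z-y_2),\,V'(z)\big)$. Here $g\ge0$ is a nonzero smooth function supported in $(-1,1)$, and $V$ is smooth with $V=|z|$ for $|z|\ge1$. The process $Z_t$ has an invariant density proportional to $e^{-V}$, and $Z_t-X_t^2=s$. Thus $X^1_t/t\to-c\cos2\pi s$ with $c>0$, and statement (i) fails for this normal.
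\end{example}

\subsection{Invariant measures and approximate correctors}

Fix $n\in\cT$. Let $U$ be a smooth function equal to $\pm\ell^\pm$ for $\pm z\ge1$. For $r\geq1$ let $\sigma_r$ be the hitting time of $\{|z|\le r\}$. We apply It\^o's formula to $U$, $e^{\kappa U}$ and $e^{-\kappa U}$, with a small $\kappa\in(0,\kappa_0/2)$. By \eqref{eq:ell}, $\sigma_r<\infty$ a.s. and
\begin{gather}
\E\,e^{\kappa|Z_t|}\le C\big(1+e^{\kappa|Z_0|-ct}\big),\label{eq:conf}\\
\E\int_0^{\sigma_r}e^{-\kappa|Z_t|}\,dt\le Ce^{-\kappa r}.\label{eq:exit}
\end{gather}
Consequently $Z_t/t\to0$ a.s., invariant probability measures $\mu$ exist, and each of them satisfies $\int e^{\kappa|z|}d\mu\le C$. Put $\bar b(\mu)=\int\beta\,d\mu$. If $\mu$ is ergodic, then $X_t/t\to-\bar b(\mu)$ a.s. for $\mu$-almost every starting point.

\begin{lemma}\label{lem:corr}
Let $e\in\R^d$, $c\in\R$ and $\eta>0$. Suppose that $e\cdot\bar b(\mu)\le c$ for all invariant $\mu$. Then there is $w\in C^\infty(\GG)$, with bounded derivatives of positive order and $w=\alpha^\pm z+O(1)$ for $\pm z\geq0$, such that
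\[
e\cdot\beta+Aw\le c+\eta .
\]
If $e\cdot\bar b(\mu)=c$ for all $\mu$, one can achieve $|e\cdot\beta+Aw-c|\le\eta$.
\end{lemma}

\begin{proof}
Define $\alpha^\pm$ by $(e+\alpha^\pm n)\cdot\bar b^\pm=c$. Let $w_0$ be a smooth function equal to $\chi_e^\pm+\alpha^\pm\ell^\pm$ for $\pm z\ge1$. Then
\begin{equation}\label{eq:F}
F=e\cdot\beta+Aw_0-c\quad\text{vanishes for }|z|\ge1,\qquad \int F\,d\mu=e\cdot\bar b(\mu)-c .
\end{equation}
The function $w=w_0-\lambda^{-1}R_\lambda F$ has the stated regularity by Lemma~\ref{lem:smooth} and the interior estimates for $A_s$. It satisfies $e\cdot\beta+Aw=c+R_\lambda F$. As $\lambda\to0$, every vague limit of the measures $R_\lambda(\zeta^\lambda,\cdot)$, with arbitrary points $\zeta^\lambda$, is an invariant measure of mass at most one. Hence $\limsup_{\lambda\to0}\sup R_\lambda F\le0$. In the case of equality the same holds for $-F$.
\end{proof}

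The lemma will be used through the fact that
\begin{equation}\label{eq:mart}
e\cdot X_t+w(\zeta_t)+\int_0^t(e\cdot\beta+Aw)(\zeta_r)\,dr
\end{equation}
is a continuous martingale with quadratic variation at most $Ct$.

\begin{remark}
Let $\bar b^\pm$ be linearly independent, and choose a unit vector $n_0$ with $\bar b^+\cdot n_0=0>\bar b^-\cdot n_0$. We claim that $\bar b(\mu)\to\bar b^+$, uniformly in $\mu$, as $n\to n_0$ in $\cT$. In particular, $\bar b^0\ne0$ on a set of positive measure.

Indeed, take a smooth convex $\Phi$ with $0\le\Phi'\le1$, not identically zero, such that $\Phi(\ell^+)=0$ for $z\le1$. Put $g=\Phi''(\ell^+)\,aD\ell^+\cdot D\ell^+$. From $\int A\Phi(\ell^+)\,d\mu=0$ we get $\int P_1g\,d\mu=\int g\,d\mu\le\bar b^+\cdot n\to0$. The function $P_1g$ is positive and continuous in $(\zeta,n)$, so the $\mu$-measure of $\{|z|\le1\}$ tends to zero. It remains to use \eqref{eq:F} with $c=e\cdot\bar b^+$, for which $\alpha^+=0$ and $F$ stays bounded.
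\end{remark}

\subsection{Averaging over the normal}

From now on $N$ is a large power of $2$, and
\[
T=\lfloor N^{1.1}\rfloor,\qquad\gamma=\frac1{100d}.
\]
A quantity is \emph{negligible} if it is $O(N^{-M})$ for every $M$. A bounded Borel function on $\GG$ \emph{has spectrum in} $[N_1,N_2]$ if, for each $y$, it is continuous in $z$ and its Fourier transform in $z$ is supported in $N_1\le|\xi|\le N_2$.

In this subsection time is an integer. Write $X_t=m_t+y_t$ with $m_t\in\Z^d$ and $y_t\in[0,1)^d$. A time $t\ge0$ is a \emph{record} if $m^1_t>m^1_k$ for all $0\le k<t$. If the path is restarted at a record, its later records do not change.

\begin{proposition}\label{prop:key}
For almost every $n\in\cT$ there is a constant $C$ with the following property. For every $N$, every $w$ with spectrum in $[N/4,4N]$, and every starting point with $|Z_0|\le N^{0.01}$,
\begin{equation}\label{eq:key}
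\E\max_{t'\le T}\Big|\sum_{\text{\rm records }t\le t'}P_1w(\zeta_t)\Big|\le C\,TN^{-\gamma}\|w\| .
\end{equation}
\end{proposition}

\begin{proof}
We write $n=\nu/|\nu|$ and $s=\theta/|\nu|$, where $\nu$ ranges over the shell $1\le|\nu|\le5/4$. It suffices to prove \eqref{eq:key} for large $N$ and almost every $\nu$ with $n\in\cT$. Let $\E_{y,\theta,\nu}$ refer to the diffusion started at $y\in[0,1)^d$, and put $\theta_t=\theta+\nu\cdot m_t$. Given the past up to a stopping time $t$, the path $(X_{t+k}-m_t)_{k\ge0}$ has the law with parameters $(y_t,\theta_t,\nu)$. Outside an event of negligible probability,
\begin{equation}\label{eq:displ}
\max_{t\le T}|m_t|\le T\log N .
\end{equation}
Let $\phi$ be a real even Schwartz function such that $\hat\phi$ equals one for $1/5\le|\xi|\le5$ and is supported in $1/10\le|\xi|\le10$. Put $\phi_N=N\phi(N\,\cdot)$ and $\psi_N=\phi_N*\phi_N$.

\smallskip
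\textbf{Step 1. The exceptional set.} Put
\[
B=N^{0.56},\quad L=\lfloor N^{0.68}\rfloor,\quad H=\lfloor N^{0.69}\rfloor,\quad\delta=N^{-1.67},\quad\delta_*=N^{-1.04}.
\]
Cover the shell by the cubes $J_*$ of a grid of mesh $\delta_*$ that meet it. Divide each $J_*$ into equal cubes $J$ of side comparable to $\delta$, with centres $\nu_J$. Divide $[0,1)^d$ into equal cubes $Q$ of side comparable to $N^{-\gamma}$. Cover $\{|\theta|\le4N^{0.01}\}$ by consecutive intervals $I$ of length $1/B$. Let $I'$ and $I''$ be the neighbourhoods of $I$ of radii $1/B$ and $6/B$. There are at most $CN^{0.02}B$ pairs $(Q,I)$. For large $N$,
\begin{equation}\label{eq:freeze}
|(\nu-\nu_J)\cdot m|\le1/B\qquad\text{if }\nu\in J,\ |m|\le2T\log N .
\end{equation}

Call a record $t$ \emph{quick} if $(t,t+H]$ contains at least $L$ records, and let $\iota_t$ be the indicator of this event. For a path started in $Q$, make the list $0=t_1<t_2<\dots$ of all records $t\le T$ with
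\[
y_t\in Q,\qquad|\nu_J\cdot m_t|\le4/B .
\]
The $t_i$ are stopping times. In what follows, terms with a nonexistent $t_i$ are omitted. Define
\[
W_{Q,J}(\nu)=\max_{r\ge1}\ \frac1r\Big\|\sum_{i\le r}\iota_{t_i}\,\phi_N(\nu\cdot m_{t_i}-\cdot)\Big\|_{L^2(\R)}^2 .
\]
This is a function of $\nu$ and $X_1,\dots,X_{2T}$, bounded by $CNT$. For $\nu\in J$ put
\[
\Xi_N(\nu)=\frac1B\sum_{Q,I}\ \sup_{(y,\theta)\in Q\times I'}\E_{y,\theta,\nu}W_{Q,J}(\nu).
\]
In Steps 2 and 3 we show that the integral of $\Xi_N$ over the shell is at most $CN^{1.06}\log^4N$. By the Borel--Cantelli lemma, for almost every $\nu$ and all large $N$ we then have
\begin{equation}\label{eq:Xi}
\Xi_N(\nu)\le N^{1.08}.
\end{equation}

\smallskip
\textbf{Step 2. Averaging for a fixed path.} Let $\omega_J\ge\mathbf 1_J$ be a rescaled smooth bump supported in the concentric cube $2J$. Since $\hat\psi_N$ vanishes for $|\xi|<N/10$ and $NL\delta\ge N^{0.01}/2$, Fourier inversion shows that
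\begin{equation}\label{eq:far}
\frac1{|J|}\int\omega_J(\nu)\,\psi_N(\nu\cdot m)\,d\nu\quad\text{is negligible for }|m|\ge L .
\end{equation}
For a record $t$ define
\[
\Gamma_J(t)=\sum_{\text{records }k\in(t,t+H]}\int\omega_J(\nu)\,\big|\psi_N\big(\nu\cdot(m_k-m_t)\big)\big|\,d\nu\le CHN|J| .
\]
If $t_i$ is quick and $t_j>t_i+H$, then $m^1_{t_j}-m^1_{t_i}\ge L$. We expand the square and use \eqref{eq:far} for these pairs. For every set $S$ of indices this gives
\[
\int_J\Big\|\sum_{i\in S}\iota_{t_i}\phi_N(\nu\cdot m_{t_i}-\cdot)\Big\|_{L^2}^2d\nu\le C\sum_{i\in S}\big(N|J|+\Gamma_J(t_i)\big).
\]
The maximum over $r$ is handled by the Rademacher--Menshov argument. If $2^{l-1}<r\le2^l$, then $\{1,\dots,r\}$ is a disjoint union of at most $l+1$ dyadic blocks of $\{1,\dots,2^l\}$, and each index lies in $l+1$ such blocks. Therefore
\begin{equation}\label{eq:RM}
\int_JW_{Q,J}(\nu)\,d\nu\le C\log^2N\sum_{0\le l\le C\log N}2^{-l}\sum_{i\le2^l}\big(N|J|+\Gamma_J(t_i)\big).
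\end{equation}

\smallskip
\textbf{Step 3. Dependence of the law on the normal.} Fix $Q$, $I$ and $J\subset J_*$. Let $\bar\E$ be the average of $\E_{y,\theta,\nu'}$ over $Q\times I'\times J$. Let $\bar\E_*$ be its average over $Q\times I''\times J_*$. Lemma~\ref{lem:dom}, with $\epsilon=CN^{-\gamma}$, applies to the first box with time horizon $2T$ and to the second with time horizon $H$. Indeed, $T^{1/2}\le N^{0.55}$, $T^{3/2}\le N^{1.65}$ and $H^{3/2}\le N^{1.035}$. For $\nu\in J$ we obtain
\begin{align}
\sup_{Q\times I'}\E_{y,\theta,\nu}W_{Q,J}(\nu)&\le C\,\bar\E W_{Q,J}(\nu)+C,\label{eq:d1}\\
\sup_{Q\times I''\times J_*}\E_{y,\theta,\nu'}\Gamma_J(0)&\le C\,\bar\E_*\Gamma_J(0)+C|J| .\label{eq:d2}
\end{align}
Under each of the laws averaged in $\bar\E$, relations \eqref{eq:displ} and \eqref{eq:freeze} show that $(y_{t_i},\theta_{t_i})\in Q\times I''$ outside an event of negligible probability. By the strong Markov property and \eqref{eq:d2},
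\[
\bar\E\,\Gamma_J(t_i)\le C\,\bar\E_*\Gamma_J(0)+C|J| .
\]
The measure $\bar\E$ does not depend on $\nu\in J$. So we may integrate \eqref{eq:d1} and use \eqref{eq:RM}:
\begin{equation}\label{eq:J}
\int_J\sup_{Q\times I'}\E_{y,\theta,\nu}W_{Q,J}(\nu)\,d\nu\le C\log^3N\,\big(N|J|+\bar\E_*\Gamma_J(0)\big).
\end{equation}
The measure $\bar\E_*$ does not depend on $J\subset J_*$. At the $k$-th positive record we have $m^1\ge k$. Integrating first in $\nu_1$, we get for every path
\[
\sum_{J\subset J_*}\Gamma_J(0)\le C\sum_{\text{records }t\in(0,H]}\int_{2J_*}|\psi_N(\nu\cdot m_t)|\,d\nu
\le C\sum_{k\le H}\frac{\delta_*^{d-1}}k\le C|J_*|\,N^{1.04}\log N .
\]
Summing \eqref{eq:J} over $J$, $J_*$, $Q$ and $I$ gives the bound claimed in Step 1.

\smallskip
\textbf{Step 4. Proof of \eqref{eq:key}.} Let $\nu\in J$ satisfy \eqref{eq:Xi}, let $n\in\cT$, and let $\|w\|\le1$. By periodicity we may assume $X_0\in[0,1)^d$. By \eqref{eq:conf}, after discarding an event of negligible probability, we have \eqref{eq:displ} and $|\theta_t|\le3N^{0.01}$ for $t\le T$.

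Put $g(y,\theta)=(P_1w)_{\theta/|\nu|}(y)$, so that $P_1w(\zeta_t)=g(y_t,\theta_t)$. Convolution with $\phi_N$ in $\theta$ leaves $w_{\theta/|\nu|}(x)$ unchanged. By Lemma~\ref{lem:smooth} it follows that $g=\phi_N*g+O(1/N)$, and that $g$ is uniformly Lipschitz in $y$. In a time interval of length $H$, only the last $L$ records can fail to be quick. Hence at most $CTL/H\le CTN^{-0.01}$ records up to time $T$ are not quick. We drop them and freeze $y$ in each cube $Q$. The sum in \eqref{eq:key} is then bounded by
\begin{equation}\label{eq:cells}
CTN^{-\gamma}+\sum_{Q,I}\int_I\Big|\sum_{\text{records }t\le t',\ y_t\in Q}\iota_t\,\phi_N(\theta_t-\theta')\Big|\,d\theta' .
\end{equation}

Fix $(Q,I)$. Records with $\theta_t\notin I'$ contribute a negligible amount to the integral over $I$. Let $\sigma$ be the first record with $(y_\sigma,\theta_\sigma)\in Q\times I'$. Let $W^{Q,I}$ be the functional $W_{Q,J}(\nu)$ of the path restarted at $\sigma$, and put $W^{Q,I}=0$ if $\sigma>T$. By \eqref{eq:freeze}, the list of the restarted path contains every record $t\le T$ with $(y_t,\theta_t)\in Q\times I'$. Moreover, all its entries $t\le T$ satisfy $\theta_t\in I''$.

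Let $r_{Q,I}$ be the number of entries up to time $t'$. The intervals $I''$ have bounded overlap, so $\sum r_{Q,I}\le CT$. Up to a negligible error, the double sum in \eqref{eq:cells} is at most
\[
\sum_{Q,I}B^{-1/2}\big(r_{Q,I}W^{Q,I}\big)^{1/2}\le C\Big(\frac TB\sum_{Q,I}W^{Q,I}\Big)^{1/2}.
\]
The right-hand side does not depend on $t'$. By the strong Markov property at the times $\sigma$, its expectation is at most $C(T\,\Xi_N(\nu))^{1/2}\le CTN^{-0.01}$.
\end{proof}

After a permutation and reflection of the coordinates, the proposition applies to each of the $2d$ directions $\pm e_i$ in place of $e_1$. We define $\cN$ as the set of irrational $n\in\cT$ for which it holds in all these directions.

\subsection{Proof of Theorem~\ref{th:drift}}\label{ss:drift}

Fix $n\in\cN$. Suppose first that $\bar b(\mu)\ne0$ for some invariant $\mu$. Then the same is true for some ergodic measure $\mu_0$, and we may assume that
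\begin{equation}\label{eq:ball}
\bar b_1(\mu_0)<0 .
\end{equation}
At this point $\mu_0$ could be singular, and other invariant measures could have zero velocity. We first rule out the latter possibility.

Let $\Delta_N$ be the Littlewood--Paley projections in $z$, so that $\Delta_Nu$ has spectrum in $[N/2,2N]$. Let $\tau_k$ be the $k$-th positive record.

\begin{lemma}\label{lem:01}
Under \eqref{eq:ball} there is $c_0>0$ such that $\bar b_1(\mu)\le-c_0$ for every invariant probability measure $\mu$.
\end{lemma}

\begin{proof}
Put $N_j=2^j$ and $T_j=\lfloor N_j^{1.1}\rfloor$, and fix $C_1$ with $\sum_{i\le j}(T_i+1)\le C_1T_j$ for all $j$. Choose a point $x_0$ and an offset $s_0$ for which $X^1_t/t\to|\bar b_1(\mu_0)|$ a.s. We also have $\limsup t^{-1}\sum_{k\le t}|m_k-m_{k-1}|^2\le C$ a.s.

For all large $j$, the running maximum of $m^1$ increases by at least $|\bar b_1(\mu_0)|T_j/2$ over every interval $(t,t+T_j]$ with $t\le C_1T_j$. By the Cauchy--Schwarz inequality, each such interval then contains at least $V_j=\lfloor\eta T_j\rfloor$ records, where $\eta>0$ is deterministic. Fix $j_0$ so large that $V_{j_0}\geq1$ and that, with probability at least $1/2$, this holds for all $j\ge j_0$.

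For $l\ge j\ge j_0$ define
\[
S_ju(\zeta_0)=\frac1{V_j}\sum_{k=1}^{V_j}\E\big[P_1u(\zeta_{\tau_k});\ \tau_k\le T_j\big],\qquad h_l=S_{j_0}S_{j_0+1}\cdots S_l1 .
\]
These operators describe the following procedure. Take independent variables $k_j$, uniform in $\{1,\dots,V_j\}$. At stage $j$, restart the path, wait for its $k_j$-th positive record, and make one more step. The procedure fails if the wait exceeds $T_j$. The functions $h_l$ decrease to the probability $h$ that it never fails. A record of the whole path is also a record of a path restarted earlier, so $h_{s_0}(x_0)\ge1/2$.

We claim that $h$ is continuous in $z$. The product $S=S_{j_0}\cdots S_j$ has the form
\[
(Su)_s(x)=\E\sum_{t\le C_1T_j}\pi_t\,u_s(X_t),\qquad\pi_t\ge0,\quad\sum_t\pi_t\le1,
\]
where the weights $\pi_t$ are functions of the path and do not involve $s$. By Lemma~\ref{lem:smooth}, a change of $s$ by $r$ changes the law of this path by at most $CT_j^{1/2}|r|$ in total variation. Therefore
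\begin{equation}\label{eq:comm}
\|\Delta_NSu-S\Delta_Nu\|\le CT_j^{1/2}N^{-1}\|u\| .
\end{equation}
For $j_0\le j\le l$ this gives
\[
\Delta_{N_j}h_l=S_{j_0}\cdots S_{j-1}\,S_j\Delta_{N_j}\big(S_{j+1}\cdots S_l1\big)+O(N_j^{-0.45}).
\]
By Proposition~\ref{prop:key}, the bounded function $S_j\Delta_{N_j}(\cdots)$ is $O(N_j^{-\gamma})$ on $\{|z|\le N_j^{0.01}\}$. By \eqref{eq:conf}, a path started in a fixed compact set lies in this region at all integer times up to $C_1T_j$, except with negligible probability. Hence $\Delta_{N_j}h_l=O(N_j^{-\gamma})$ on compact sets, uniformly in $l$. For $j>l$ the same bound follows from \eqref{eq:comm} with $S=S_{j_0}\cdots S_l$ and $u=1$. Each $h_l$ is continuous in $z$, so its Littlewood--Paley series converges to it. Thus the $h_l$ are locally equicontinuous in $z$, and the claim follows.

If the procedure never fails, stage $j$ increases $m^1$ by at least $k_j$, apart from the extra step. Almost surely the extra steps up to stage $j$ sum to $o(T_j)$, and $k_j\ge V_j/2$ infinitely often. Stage $j$ ends by time $C_1T_j$. So, for a deterministic $c_0>0$, the event
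\[
\mathcal E=\{\limsup_{t\to\infty}X^1_t/t\ge c_0\}
\]
has probability $g(\zeta_0)\ge h(\zeta_0)$. In particular, $g_s(x_0)\ge1/4$ for $s$ in an interval around $s_0$.

The set $n\cdot\Z^d$ is dense. Hence, for every offset $s$, each point of the layer lies within a fixed distance of a point $x_0+m$, $m\in\Z^d$, at which $g_s\ge1/4$. Since $A_sg_s=0$, the Harnack inequality gives $g\ge c>0$ on $\{|z|\le1\}$. The process visits this set at arbitrarily large times, and $g(\zeta_t)\to\mathbf 1_{\mathcal E}$ a.s. Therefore $g\equiv1$. This proves the lemma for ergodic measures, and hence for all invariant ones.
\end{proof}

Next we show that the resolvent damps high frequencies. Put $\Lambda=N^{-3/2}$. By Lemma~\ref{lem:smooth}, the $j$-th derivative in $s$ of the kernel of $\lambda(\lambda+A_s)^{-1}$ has total variation at most $C_j\lambda^{-j/2}$ for $\lambda\le1$. In particular,
\begin{equation}\label{eq:Rder}
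\|\partial_z^jR_\lambda u\|\le C_j\sum_{i\le j}\lambda^{-(j-i)/2}\|\partial_z^iu\| .
\end{equation}
For $\lambda=\Lambda$ we have $\lambda^{-1/2}=N^{0.75}$. A smooth truncation of the kernel to frequencies $|\xi|\le N^{0.9}$ in $s$ therefore changes it by a negligible amount. This gives the following property.
\begin{itemize}
\item[\bf(S)] Up to a negligible multiple of $\|u\|$, the function $R_\Lambda u$ equals a function whose frequencies in $z$ lie within distance $N^{0.9}$ of those of $u$.
\end{itemize}

\begin{lemma}\label{lem:damp}
Assume \eqref{eq:ball}. For every $M$ there are $k$ and $C$ such that, for all $N$ and all $w$ with spectrum in $[0.4N,2.5N]$,
\[
|R_\Lambda^kw|\le CN^{-M}\|w\|\qquad\text{on }\{|z|\le N^{0.005}\}.
\]
\end{lemma}

\begin{proof}
Let $|Z_0|\le N^{0.01}$. Apply Lemma~\ref{lem:corr} with $e=e_1$, $c=-c_0$ and $\eta=c_0/2$. The exponential inequality for the martingale \eqref{eq:mart}, together with \eqref{eq:conf}, gives $X^1_T-X^1_0\ge c_0T/4$ outside an event of negligible probability. Outside another such event, all steps up to time $T$ are shorter than $\log T$. Hence $\PP(\tau_V>T)$ is negligible for $V=\lfloor T/\log^2T\rfloor$.

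Let $w$ have spectrum in $[N/3,3N]$, and put $u=R_\Lambda w$. Then $|Au|=\Lambda|w-u|\le2\Lambda\|w\|$. We apply Dynkin's formula at the times $\min(\tau_i,T)+1$ and average over $1\le i\le V$:
\[
u(\zeta_0)=\frac1V\sum_{i=1}^V\E\big[P_1u(\zeta_{\tau_i});\ \tau_i\le T\big]+O(\Lambda T\|w\|).
\]
By {\bf(S)}, we may replace $u$ on the right by a function with spectrum in $[N/4,4N]$. Since $\Lambda T\le N^{-0.4}$, Proposition~\ref{prop:key} yields
\begin{equation}\label{eq:once}
|R_\Lambda w|\le CN^{-\gamma/2}\|w\|\qquad\text{on }\{|z|\le N^{0.01}\}.
\end{equation}

In order to iterate this estimate we localize it. Let $N^{0.005}\le r\le N^{0.01}$. Let $\varphi(z)$ be the convolution of $\mathbf 1_{[-3r,3r]}$ with a fixed Schwartz function that has integral one and frequencies in $[-1,1]$. Then $1-\varphi$ is negligible for $|z|\le2r$, and $\varphi$ is negligible for $|z|\ge4r$. For $w$ with spectrum in $[0.35N,2.9N]$, apply \eqref{eq:once} to $\varphi w$ and \eqref{eq:conf} to $(1-\varphi)w$. This gives, up to a negligible multiple of $\|w\|$,
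\[
\sup_{|z|\le r}|R_\Lambda w|\le CN^{-\gamma/2}\sup_{|z|\le4r}|w| .
\]
By {\bf(S)}, for large $N$ this inequality can be applied $k=\lceil2M/\gamma\rceil$ times in succession, with $r=4^iN^{0.005}$, $0\le i<k$.
\end{proof}

We now prove statement (ii) under the assumption \eqref{eq:ball}. Let $\mu$ be any invariant probability measure and $g$ a bounded function. By Lemma~\ref{lem:damp} and the exponential moment of $\mu$,
\[
\Big|\int\Delta_Ng\,d\mu\Big|=\Big|\int R_\Lambda^k\Delta_Ng\,d\mu\Big|\le C_MN^{-M}\|g\| .
\]
Thus $\partial_z^j\mu$ is a finite measure for every $j$. It follows that the wave front set of $\mu$ contains only covectors with zero $z$-component. At such covectors $A^*$ is elliptic, and $A^*\mu=0$. Hence $\mu$ has a density $p\in C^\infty(\GG)$.

By the Harnack inequality, each trace $p_s$ is either positive or identically zero. The leaves are dense, so $p>0$. Distinct ergodic measures are mutually singular, so the invariant measure is unique.

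The function $\bar p(s)=\int_{[0,1]^d}p_s\,dx$ has integrable derivatives of all orders, and so it is Lipschitz. Since $\int e^{\kappa|s|}\bar p\,ds<\infty$, we get $\bar p\le Ce^{-\kappa|s|/2}$. The Harnack inequality then gives the pointwise decay of $p$. Integration by parts gives $\bar b(\mu)=\int(aDp+bp)\,d\zeta$.

We have shown that either $\bar b(\mu)=0$ for all invariant $\mu$, or there is only one invariant measure. In both cases $\bar b(\mu)$ does not depend on $\mu$, and we call it $\bar b^0(n)$. Take $w$ from the second part of Lemma~\ref{lem:corr}, with $c=e\cdot\bar b^0(n)$. Dividing \eqref{eq:mart} by $t$ and using $Z_t/t\to0$, we get
\[
\limsup_{t\to\infty}|e\cdot X_t/t+e\cdot\bar b^0(n)|\le\eta\quad\text{a.s.}
\]
This proves (i), and $Z_t/t\to0$ gives $\bar b^0(n)\cdot n=0$. Finally, for normals $n'\in\cN$ near $n$ the same $w$ satisfies $|e\cdot\beta+Aw-c|\le2\eta$. Integrating against an invariant measure for $n'$, we get $|e\cdot\bar b^0(n')-c|\le2\eta$. So $\bar b^0$ is continuous on $\cN$. \qed

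\subsection{Proof of Theorem~\ref{th:fred}}\label{ss:fred}

As before, we may assume \eqref{eq:ball}.

\smallskip
\textbf{Necessity.} If $v$ is a bounded solution of \eqref{eq:main}, then $\big|\E\int_0^tf(\zeta_r)\,dr\big|\le2\|v\|$. By \eqref{eq:conf} and the uniqueness of the invariant measure, $t^{-1}\E\int_0^tf(\zeta_r)\,dr\to\int fp\,d\zeta$. This gives \eqref{eq:ort}.

\smallskip
\textbf{Uniqueness.} Let $q_t(x,x')$ be the transition density of $X$, which also depends on $s$. Let $\mathcal H(t)$ be the entropy $-\int q_t\log q_t\,dx'$, averaged over the starting point $\zeta_0$ with the density $p$. For $t\ge1$ we have $q_t\le C$ and $\E|X_t-X_0|^2\le Ct^2$, so $-C\le\mathcal H(t)\le C\log(2t)$. Put
\[
\omega^t(\zeta_0)=\E\,\|q_t(X_1,\cdot)-q_{t+1}(X_0,\cdot)\|_{L^1}.
\]
By the invariance of $p$, the difference $\mathcal H(t+1)-\mathcal H(t)$ is the mean relative entropy of $q_t(X_1,\cdot)$ with respect to $q_{t+1}(X_0,\cdot)$. By Pinsker's inequality, along a sequence $t\to\infty$,
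\[
\int_\GG(\omega^t)^2p\,d\zeta\le2\big(\mathcal H(t+1)-\mathcal H(t)\big)\le C\,\frac{\log t}t .
\]
By Lemma~\ref{lem:smooth}, $\omega^t_s(x)$ has Lipschitz constant $C$ in $x$ and $C\sqrt t$ in $s$. If $\omega^t\ge\eta>0$ at a given point, the integral is therefore at least $ct^{-1/2}$, with $c>0$ depending only on $\eta$ and the point. Hence $\omega^t\to0$ at every point along this sequence.

A bounded solution of $A_sv=0$ satisfies $\E|v(X_1)-v(X_0)|\le\|v\|\,\omega^t(\zeta_0)$. Since $q_1>0$, it is constant. This holds for every offset.

\smallskip
\textbf{Sufficiency.} Assume \eqref{eq:ort}, and put $u^\lambda=(\lambda+A)^{-1}f$ for $0<\lambda\le1$. Then $\int u^\lambda p\,d\zeta=0$, and by \eqref{eq:exit}
\begin{equation}\label{eq:sup}
\|u^\lambda\|\le\sup_{|z|\le1}|u^\lambda|+C .
\end{equation}
We claim that on every compact set, for every $M$ and uniformly in $\lambda$,
\begin{equation}\label{eq:apriori}
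|\Delta_Nu^\lambda|\le CN^{-M}\big(1+\|u^\lambda\|\big).
\end{equation}
If $\lambda\ge\Lambda$, this follows from \eqref{eq:Rder}, which gives $\|\Delta_Nu^\lambda\|\le C_jN^{3/2-j/4}$ for all $j$. If $\lambda<\Lambda$, put $\vartheta=1-\lambda/\Lambda$ and take $k$ from Lemma~\ref{lem:damp}. The resolvent identity gives
\[
u^\lambda=\Lambda^{-1}\sum_{i=1}^k\vartheta^{i-1}R_\Lambda^if+\vartheta^kR_\Lambda^ku^\lambda .
\]
By \eqref{eq:Rder}, $\Delta_N$ of the first term is negligible. Let $w$ be a smooth frequency cutoff of $u^\lambda$ with spectrum in $[0.4N,2.5N]$, such that $u^\lambda-w$ has no frequencies with $0.45N\le|\xi|\le2.2N$. By {\bf(S)}, $\Delta_NR_\Lambda^k(u^\lambda-w)$ is a negligible multiple of $\|u^\lambda\|$. Lemma~\ref{lem:damp} bounds $\Delta_NR_\Lambda^kw$ on compact sets, and \eqref{eq:apriori} follows.

By \eqref{eq:apriori}, all $z$-derivatives of $u^\lambda$ are locally bounded by $C(1+\|u^\lambda\|)$. We differentiate the equation $(\lambda+A_s)u^\lambda_s=f_s$ in $s$ and use the interior elliptic estimates. This gives the same bound for all derivatives.

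Suppose that $\|u^\lambda\|\to\infty$ along a sequence $\lambda\to0$. Then a subsequence of $u^\lambda/\|u^\lambda\|$ converges in $C^\infty_{\rm loc}$ to a bounded solution of $Aw=0$ with $\int wp\,d\zeta=0$. This solution is constant on a dense leaf, so $w=0$. This contradicts \eqref{eq:sup}. Hence the $u^\lambda$ are uniformly bounded, and a subsequence converges to a bounded $u\in C^\infty(\GG)$ with $Au=f$. The trace $u_s$ solves \eqref{eq:main}.

\smallskip
\textbf{Stabilization.} Let $|r|\le1$. For $z\ge2$, the difference $w=u(y,z+r)-u(y,z)$ satisfies $|Aw|\le C|r|^{1/2}e^{-\kappa_0z/2}$, and $|w|\le C|r|$ at $z=2$. By \eqref{eq:exit}, $|w|\le C|r|^{1/2}$ for $z\ge2$. Since $Du$ is bounded, $u$ is uniformly continuous there.

Thus $u(y,z+z_j)$ converges locally uniformly along some sequence $z_j\to\infty$. The traces of the limit are bounded solutions of $A^+v=0$, so the limit is a constant $K^+$. By \eqref{eq:exit},
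\[
\sup_{z\ge z_j}|u-K^+|\le\sup_{z=z_j}|u-K^+|+Ce^{-\kappa z_j}\to0 .
\]
The limit $z\to-\infty$ is treated in the same way. \qed

\section{Homogenization with an interface}\label{s4}

Let $\rho\in C^\infty(\R^d)$ have bounded derivatives of positive order, and let $|\nabla\rho|=1$ on $\Sigma=\{\rho=0\}$. Put $a^\varepsilon(x)=a(x/\varepsilon,\rho(x)/\varepsilon)$, and define $b^\varepsilon$ in the same way. For bounded continuous $u_0$, consider the bounded solution of
\begin{equation}\label{eq:eps}
\partial_tu^\varepsilon-\varepsilon\Div(a^\varepsilon\nabla u^\varepsilon)+b^\varepsilon\cdot\nabla u^\varepsilon=0,\qquad u^\varepsilon(0,\cdot)=u_0 .
\end{equation}
It equals $\E u_0(X_t^\varepsilon)$, where $X^\varepsilon$ is the corresponding diffusion started at $x$.

\begin{theorem}
Let {\bf(H1)} and {\bf(H2)} hold, and let the starting points converge as $\varepsilon\to0$. Then the laws of $X^\varepsilon$ are tight. Every limit law is carried by Lipschitz curves $x(t)$ such that, for almost every $t$,
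\[
\dot x=-\bar b^\pm\quad\text{if }\pm\rho(x)>0,\qquad\dot x=-\bar b^0(\nabla\rho(x))\quad\text{if }x\in\Sigma\text{ and }\nabla\rho(x)\in\cN .
\]
If $\rho$ is affine with $\nabla\rho\in\cN$, there is exactly one such curve $\Phi_t(x)$ starting at $x$, and the solution of \eqref{eq:eps} converges locally uniformly to $u_0(\Phi_t(x))$.
\end{theorem}

\begin{proof}
The drift of $X^\varepsilon$ is bounded and its martingale part is of order $\sqrt\varepsilon$. This gives tightness and the Lipschitz property. Away from $\Sigma$, It\^o's formula for $e\cdot x+\varepsilon\chi^\pm_e(x/\varepsilon)$ gives $\dot x=-\bar b^\pm$.

Let $x_0\in\Sigma$ and $n=\nabla\rho(x_0)\in\cN$. Fix a coordinate vector $e$ and $\eta>0$, and take $w$ from Lemma~\ref{lem:corr} with $c=e\cdot\bar b^0(n)$. The functions
\[
\Psi^\varepsilon(x)=e\cdot x+\varepsilon w(x/\varepsilon,\rho(x)/\varepsilon)
\]
have bounded gradients. They converge uniformly to the function $\Psi$ equal to $e\cdot x+\alpha^\pm\rho(x)$ for $\pm\rho\geq0$. The generator of $X^\varepsilon$ maps $\Psi^\varepsilon$ to $-(e\cdot\beta+Aw)+O(|\nabla\rho-n|+\varepsilon)$. Hence, for a limit curve,
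\[
\Big|\frac d{dt}\Psi(x(t))+e\cdot\bar b^0(n)\Big|\le2\eta
\]
for almost every $t$ such that $x(t)$ lies in a sufficiently small ball around $x_0$.

At almost every time with $x(t)\in\Sigma$, the derivative of $\rho(x(t))$ vanishes, so $\frac d{dt}\Psi(x(t))=e\cdot\dot x$. We shrink the ball so that $|\bar b^0(\nabla\rho)-\bar b^0(n)|\le\eta$ at those of its points that lie on $\Sigma$ and have normal in $\cN$. Countably many such balls cover all these points of $\Sigma$. Letting $\eta\to0$ along a sequence proves the law of motion on $\Sigma$.

If $\rho$ is affine, both velocities $-\bar b^\pm$ point towards $\Sigma$. So the curve reaches $\Sigma$, stays on it, and then moves with velocity $-\bar b^0(n)$. It is therefore unique, and the convergence of $u^\varepsilon$ follows.
\end{proof}

\section{Auxiliary results}\label{s5}

We first recall two facts about periodic operators; see \cite{BLP} for the first and \cite{Ro} for the second.

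\begin{theorem}\label{th:per}
For each $e\in\R^d$ there are smooth periodic functions $\chi_e^\pm$, linear in $e$, such that $A^\pm(e\cdot x+\chi_e^\pm)=e\cdot\bar b^\pm$. Every bounded solution of $A^\pm v=0$ in $\R^d$ is constant.
\end{theorem}

The next two lemmas describe how the diffusion depends on the layer. The normal is $\nu/|\nu|$ and the offset is $\theta/|\nu|$, where $1/2\le|\nu|\le2$. No sign condition is needed.

\begin{lemma}\label{lem:smooth}
Let $\Pi_T$ be the density of $(X_1,\dots,X_T)$ for an integer $T\geq1$ and a starting point $x$. For derivatives of any orders $i,j,l$, and $x\in[0,1]^d$,
\[
\|\partial_x^i\partial_\theta^j\partial_\nu^l\Pi_T\|_{L^1}\le C_{ijl}\,T^{(j+3l)/2}.
\]
If $l=0$, this holds for all $x\in\R^d$. Moreover, $\|\partial_\theta^jq_t(x,\cdot)\|_{L^1}\le C_j(1+t)^{j/2}$ for all real $t>0$.
\end{lemma}

\begin{proof}
We use Malliavin's integration by parts formula \cite[Proposition 2.1.4 and Sections 2.2--2.3]{Nu}, in the way it is applied to parameters in \cite{Go}. For a uniformly elliptic stochastic equation with smooth coefficients and bounded derivatives, it states the following. If $G$ is smooth in the sense of Malliavin, then $\E[(\partial^kg)(X_1)G]=\E[g(X_1)G_k]$ for all test functions $g$. Every moment of $G_k$ is bounded in terms of the coefficients and finitely many Malliavin--Sobolev norms of $G$.

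Let $\partial^\alpha$ be a derivative in $(x,\theta,\nu)$, of order $j(\alpha)$ in $\theta$ and $l(\alpha)$ in $\nu$. The parameter derivatives of the coefficients grow at most polynomially in space, uniformly in $\theta$. So the variables $\partial^\alpha X_1$, which solve linear stochastic equations, have bounded Malliavin--Sobolev norms, uniformly in $\theta$, $\nu$ and $x\in[0,1]^d$. The chain rule and the formula above give $\partial^\alpha\E g(X_1)=\E[g(X_1)G^\alpha]$, where $G^\alpha$ has bounded moments of all orders. That is, $\partial^\alpha q_1/q_1=\E[G^\alpha\,|\,X_1]$.

A shift of $x$ by $m\in\Z^d$ amounts to replacing $\theta$ by $\theta+\nu\cdot m$. Hence for all $x$ and all $r<\infty$,
\[
\int\Big|\frac{\partial^\alpha q_1}{q_1}\Big|^rq_1(x,x')\,dx'\le C(1+|x|)^{r\,l(\alpha)} .
\]
Put $M_t^\alpha=\partial^\alpha\Pi_t/\Pi_t$, evaluated along the path. For $t\ge2$, the Leibniz rule gives
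\[
M^\alpha_t-M^\alpha_{t-1}=\sum_{\alpha'}\binom\alpha{\alpha'}M_{t-1}^{\alpha-\alpha'}\,\frac{\partial^{\alpha'}q_1}{q_1}(X_{t-1},X_t),
\]
where $0\ne\alpha'\le\alpha$ involves only $\theta$ and $\nu$. These are martingale differences, because $\int\partial^{\alpha'}q_1\,dx'=0$. For $t\le T$ we have $\|X_t\|_{L^r}\le C_rT$. The Burkholder and H\"older inequalities give, for $r\ge2$,
\[
\|M_T^\alpha\|_{L^r}\le C+C\sum_{\alpha'}T^{1/2+l(\alpha')}\max_{t\le T}\|M_t^{\alpha-\alpha'}\|_{L^{2r}} .
\]
Since $1/2+l(\alpha')\le(j(\alpha')+3l(\alpha'))/2$, the first assertion follows by induction on $|\alpha|$. For $l=0$ it extends to all $x$ by periodicity.

By parabolic rescaling, the one-step bounds on $\theta$-derivatives hold uniformly for steps of any length at most one. The same argument with $\lceil t\rceil$ equal steps gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:dom}
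Consider a box of parameters $(x,\theta,\nu)$ with $x\in[0,1]^d$. Suppose that its sides in these variables are at most $\epsilon$, $\epsilon T^{-1/2}$ and $\epsilon T^{-3/2}$, respectively. Let $\bar\E$ be the average of $\E_{x,\theta,\nu}$ over the box. Then for every bounded function $F\ge0$ of $(X_1,\dots,X_T)$ and every $M$,
\[
\sup_{\rm box}\E_{x,\theta,\nu}F\le C_M\,\bar\E F+C_M\,\epsilon^M\|F\| .
\]
\end{lemma}

\begin{proof}
Rescale the box to the unit cube. By Lemma~\ref{lem:smooth}, the derivatives of order $M$ of the nonnegative function $\E_{x,\theta,\nu}F$ are then at most $C_M\epsilon^M\|F\|$. So this function differs from a polynomial of degree less than $M$ by at most $C_M\epsilon^M\|F\|$. On such polynomials, the supremum norm and the $L^1$ norm over the cube are equivalent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} G. Allaire, A. Piatnitski, On the asymptotic behaviour of the kernel of an adjoint convection-diffusion operator in a long cylinder, \emph{Rev. Mat. Iberoam.} 33 (2017).

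\bibitem{BSSS} B. B\'ar\'any, K. Simon, B. Solomyak, A. \'Spiewak, Typical absolute continuity for classes of dynamically defined measures, \emph{Adv. Math.} 399 (2022).

\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma, A. Yadin, Disorder, entropy and harmonic functions, \emph{Ann. Probab.} 43 (2015).

\bibitem{BLP} A. Bensoussan, J.-L. Lions, G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.

\bibitem{Cz} K. Czudek, Simple random walks on higher dimensional tori are mixing and not uniquely ergodic, arXiv:2412.10790.

\bibitem{CD} K. Czudek, D. Dolgopyat, The central limit theorem and rate of mixing for simple random walks on the circle, arXiv:2404.11700.

\bibitem{DG} D. Dolgopyat, I. Goldsheid, Invariant measure for random walks on ergodic environments on a strip, \emph{Ann. Probab.} 47 (2019).

\bibitem{GM} D. G\'erard-Varet, N. Masmoudi, Homogenization and boundary layers, \emph{Acta Math.} 209 (2012).

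\bibitem{Go} E. Gobet, Local asymptotic mixed normality property for elliptic diffusion: a Malliavin calculus approach, \emph{Bernoulli} 7 (2001), 899--912.

\bibitem{GS} N. Guillen, R. W. Schwab, Neumann homogenization via integro-differential operators, Part 2: singular gradient dependence, arXiv:1512.06027.

\bibitem{HM} M. Hairer, C. Manson, Periodic homogenization with an interface: the multi-dimensional case, \emph{Ann. Probab.} 39 (2011), 648--682.

\bibitem{Ko} S. M. Kozlov, Reducibility of quasiperiodic differential operators and averaging, \emph{Trudy Moskov. Mat. Obshch.} 46 (1983).

\bibitem{Nu} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{OAI} OpenAI, A directional zero--one law under strict ellipticity, preprint, 2026, github.com/openai/math.

\bibitem{PaPi} I. Pankratova, A. Piatnitski, On the behaviour at infinity of solutions to stationary convection-diffusion equation in a cylinder, \emph{Discrete Contin. Dyn. Syst. Ser. B} 11 (2009).

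\bibitem{PS} Y. Peres, W. Schlag, Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions, \emph{Duke Math. J.} 102 (2000).

\bibitem{PePi} I. Pettersson, A. Piatnitski, Stationary convection-diffusion equation in an infinite cylinder, \emph{J. Differential Equations} 264 (2018).

\bibitem{Ro} L. Rossi, Liouville type results for periodic and almost periodic linear operators, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).

\bibitem{Si} Ya. G. Sinai, Simple random walks on tori, \emph{J. Statist. Phys.} 94 (1999).

\bibitem{SZ} A.-S. Sznitman, M. Zerner, A law of large numbers for random walks in random environment, \emph{Ann. Probab.} 27 (1999).

\bibitem{YZ} P. Yu, Y. Zhang, Invariant densities on cylinders with an interface: existence, uniqueness, and exponential asymptotics, arXiv:2507.15536.

\end{thebibliography}

\end{document}
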